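\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}

\title{\textbf{Internal modes and embedded eigenvalues of arbitrary discrete solitons near the anti-continuum limit}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the linearization of the discrete nonlinear Schr\"odinger equation with the nonlinearity $|u|^{2p}u$ at multi-site solitons for small coupling $\epsilon$. For every real $p>1/2$ and in every dimension, we prove that internal modes are absent in a range of $\epsilon$ which does not depend on the soliton. This is false for $p\leq1/2$. In one dimension and for $p>1/2$, the end points of the continuous spectrum are not resonances. If in addition $p\neq1$, there are no embedded eigenvalues, and the limiting resolvent is of size $\cO(\epsilon^{-1-2\nu})$ for an explicit integer $\nu$. This bound is attained, and $\nu=0$ exactly for simply connected solitons. The cubic equation is a true exception: it has two-site solitons with embedded eigenvalues at arbitrarily small coupling.
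\end{abstract}

\section{Introduction}

The \emph{discrete nonlinear Schr\"odinger (dNLS) equation} describes arrays of weakly coupled nonlinear oscillators, such as optical waveguides or condensates in the wells of a periodic trap. Its localized standing waves are known as \emph{discrete solitons}. In the \emph{anti-continuum limit}, where the coupling $\epsilon$ vanishes, any finite set of sites can be excited with any choice of signs. By the method of MacKay \& Aubry \cite{MA}, each such configuration continues to a discrete soliton for small $\epsilon$.

If $N$ sites are excited, the linearized operator has $2N$ small eigenvalues, which were classified by Pelinovsky, Kevrekidis \& Frantzeskakis \cite{PKF}. The rest of its spectrum comes from two eigenvalues of infinite multiplicity, which open into narrow bands of continuous spectrum. Further eigenvalues could be created in this process, either next to the bands (\emph{internal modes}) or inside them (\emph{embedded eigenvalues}). Proofs of asymptotic stability commonly assume that such eigenvalues are absent and that the band edges are not resonances.

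The closest earlier result is due to Pelinovsky \& Sakovich \cite{PS}. For the one-dimensional lattice with the nonlinearity $|u|^{2p}u$, they excluded additional eigenvalues and bounded the limiting resolvent by $C\epsilon^{-1}$. Their main theorem assumes that the excited sites form an interval (a \emph{simply connected} soliton) and that $p\geq2$ is an integer. The cubic case $p=1$ is covered only for $N=1$, and the admissible range of $\epsilon$ depends on the soliton. Later, asymptotic stability of single-site solutions was proved by Bambusi \cite{B} for oscillator chains and by Maeda \& Yoneda \cite{MY} for the dNLS equation with $p=3$. These two works compare the linearization with the discrete Laplacian subject to a Dirichlet condition at the excited site.

In this paper we allow all configurations and all real $p>0$. The results are as follows.
\begin{itemize}
\item On $\Z^d$, internal modes are absent for all configurations and small $\epsilon$ if and only if $p>1/2$. The range of $\epsilon$ depends only on $p$ and $d$ (Theorem~\ref{thm-modes}).
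\item On $\Z$ with $p>1/2$, the limiting resolvent exists at the band edges. If $p\neq1$, it exists on the whole bands and there are no embedded eigenvalues. The range of $\epsilon$ depends only on $p$ (Theorem~\ref{thm-lap}).
\item For every $p>1/2$, including $p=1$, the bound $C\epsilon^{-1}$ of \cite{PS} holds if and only if the soliton is simply connected. For other solitons and $p\neq1$ it is replaced by $C\epsilon^{-1-2\nu}$ with an explicit $\nu$, and this exponent is exact under a non-divisibility condition (Theorem~\ref{thm-size}).
\item For $p=1$, embedded eigenvalues occur at arbitrarily small $\epsilon$ (Theorem~\ref{thm-embedded}).
\end{itemize}
Hence the statement that, below some coupling, no soliton on $\Z$ has eigenvalues other than the $2N$ small ones is true exactly when $p>1/2$ and $p\neq1$.

For a \emph{fixed} cubic soliton and $\epsilon\to0$ our answer is not complete. We confine embedded eigenvalues to an $\cO(\epsilon^2)$ neighborhood of the band centers, and we exclude them unless an isolated excited site has another excited site at distance two (Theorem~\ref{thm-fixed}). For such configurations with $N\geq3$ we do not decide whether this neighborhood contains an eigenvalue.

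As in \cite{B,MY}, our reference operator is a Dirichlet Laplacian. We reach it by a Schur complement and control the error by a Hardy inequality. Embedded eigenvalues are excluded by an invariant cone argument. The cubic exception rests on the total reflection of mid-band waves by a single-site soliton, which was observed by Kim \& Kim \cite{KK} and explained as a Fano resonance by Flach \emph{et al.} \cite{FMFF}. The idea of trapping a wave between two totally reflecting scatterers is well known in physics, see the review \cite{Hsu}.

Section 2 recalls the construction of discrete solitons and sets up the spectral problem. Sections 3 and 4 treat the resolvent outside and inside the continuous spectrum. Section 5 constructs embedded eigenvalues for cubic two-site solitons. Appendix A deals with a fixed cubic soliton.

\medskip
\textbf{Notations.} The spaces $l^1,l^2,l^\infty$ consist of sequences with values in $\C$ or $\C^2$, and $l^1_1$ has the norm $\sum_n(1+n^2)^{1/2}|f_n|$. The unit vector at the site $n$ is $\delta_n$, and $B_r(z)\subset\C$ is the disk with center $z$ and radius $r$. Positive constants $C,c$ and the constants in $\cO(\cdot)$ depend only on $p$ and $d$ unless stated otherwise. Constants $C_\sigma,c_\sigma$ may also depend on the configuration $\sigma$.

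\section{Review of discrete solitons and the spectral problem}

For $p>0$ and $\epsilon>0$, the dNLS equation on $\Z^d$ is
\begin{equation}
i\dot u_n+\epsilon(\Delta u)_n+|u_n|^{2p}u_n=0,\qquad \Delta=T-2d,\qquad (Tu)_n=\sum_{|m-n|=1}u_m.
\end{equation}
We look for solutions $u=e^{it}\phi$ with real $\phi$ and set
\[
h=\frac{\epsilon}{1+2d\epsilon},\qquad \eta=h+h^{2p},\qquad \phi=(1+2d\epsilon)^{1/(2p)}\varphi,\qquad V_n=|\varphi_n|^{2p}.
\]
The stationary equation becomes
\begin{equation}\label{stat}
(1-V_n)\varphi_n=h(T\varphi)_n .
\end{equation}
A \emph{configuration} is a map $\sigma:\Z^d\to\{0,\pm1\}$ with finite nonempty support $U$. We write $N=|U|$ and denote by $\rho_n$ the graph distance from $n$ to $U$. The next result is standard \cite{MA}. We include the proof because we need constants that do not depend on $\sigma$.

\begin{proposition}\label{prop-soliton}
There is $h_0=h_0(p,d)>0$ such that, for every configuration and every $h\in(0,h_0)$, equation \eqref{stat} has a unique real solution with $\|\varphi-\sigma\|_{l^\infty}\leq c$. It is continuous in $h$, and
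\begin{equation}\label{bounds}
\|\varphi-\sigma\|_{l^\infty}\leq Ch,\qquad |\varphi_n|\leq(Ch)^{\rho_n}\ \text{ and }\ \varphi_n=h(T\sigma)_n+\cO(h\eta)\quad\text{for }n\notin U.
\end{equation}
\end{proposition}

\begin{proof}
The $C^1$ function $t-|t|^{2p}t$ has simple zeros at $0,\pm1$. Let $F_0,F_{\pm1}$ be the corresponding local inverses. Then \eqref{stat} reads $\varphi_n=F_{\sigma_n}(h(T\varphi)_n)$, and the right side is a contraction of a small ball around $\sigma$ in $l^\infty$. This gives existence, uniqueness, continuity and the first bound. Off $U$ we have $|\varphi_n|\leq2h|(T\varphi)_n|$, so that $\sup_{\rho_n\geq r}|\varphi_n|\leq4dh\sup_{\rho_n\geq r-1}|\varphi_n|$ for $r\geq1$. This gives the second bound, and the third follows from \eqref{stat}.
\end{proof}

Substituting $u=e^{it}(\phi+ae^{-i\Omega t}+\bar be^{i\bar\Omega t})$ and linearizing, we obtain $L\psi=\Omega\psi$ for $\psi_n=(a_n,b_n)^T$, where
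\[
L=J\bigl(1-\epsilon\Delta-|\phi|^{2p}K\bigr),\qquad
J=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad
K=\begin{bmatrix}1+p&p\\p&1+p\end{bmatrix}.
\]
For $d=1$, $R(\Omega)=(L-\Omega)^{-1}$ is the full resolvent operator of \cite{PS}. Since $L$ is a compact perturbation of $J(1-\epsilon\Delta)$, its spectrum consists of eigenvalues and of the bands
\[
\Sigma=[-1-4d\epsilon,-1]\cup[1,1+4d\epsilon].
\]

\begin{proposition}\label{prop-disks}
For small $h$, uniformly in $\sigma$, the spectrum of $L$ lies in $B_{C\sqrt\eta}(0)\cup B_{C\eta}(1)\cup B_{C\eta}(-1)$. The first disk contains exactly $2N$ eigenvalues, counted with algebraic multiplicity.
\end{proposition}

\begin{proof}
By \eqref{bounds}, $\|L-L_0\|\leq C\eta$, where $L_0$ acts at each site of $U$ by the nilpotent matrix $J(1-K)$ and at the other sites by $J$. We have $\|(L_0-\Omega)^{-1}\|\leq C\max(|\Omega|^{-2},|\Omega|^{-1},|\Omega\pm1|^{-1})$. The Neumann series locates the spectrum. It also shows that the Riesz projections of $L$ and $L_0$ for the circle $|\Omega|=1/2$ are close in norm, so they have the same rank $2N$.
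\end{proof}

\begin{definition}
An internal mode is an eigenvalue $\Omega\in\R\setminus\Sigma$ of positive energy, that is, with $\Omega\langle J\psi,\psi\rangle>0$. An embedded eigenvalue is an eigenvalue in $\Sigma$.
\end{definition}

The exchange $a\leftrightarrow b$ transforms $L$ into $-L$, so it is enough to study $\Omega$ near $1$. We put
\begin{equation}\label{def-E}
\Omega=1+\epsilon(2d-E)=(1+2d\epsilon)(1-hE).
\end{equation}
The band corresponds to $E\in[-2d,2d]$, and
\begin{equation}\label{def-M}
L-\Omega=\epsilon JM(E),\qquad M(E)=h^{-1}D-T,\qquad D_n=\begin{bmatrix}hE&0\\0&2-hE\end{bmatrix}-V_nK.
\end{equation}
By \eqref{bounds}, $D_n=A_n+\cO(\eta+|hE|)$, where
\begin{equation}\label{def-A}
A_n=A:=\begin{bmatrix}-1-p&-p\\-p&1-p\end{bmatrix}\quad(n\in U),\qquad
A_n=\begin{bmatrix}0&0\\0&2\end{bmatrix}\quad(n\notin U).
\end{equation}
Note that $\det A=-1$ for every $p$.

\section{The resolvent operator outside the continuous spectrum}

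Our first theorem settles the existence of internal modes for small coupling.

\begin{theorem}\label{thm-modes}
Let $d\geq1$.

\emph{(a)} If $p>1/2$, there is $\epsilon_0=\epsilon_0(p,d)>0$ such that, for every configuration and every $\epsilon\in(0,\epsilon_0)$, the resolvent $R(\Omega)$ is bounded on $l^2$ for each $\Omega\notin\Sigma\cup B_{C\sqrt\epsilon}(0)$. The disk contains exactly $2N$ eigenvalues, counted with multiplicity. The end points of $\Sigma$ are not eigenvalues.

\emph{(b)} If $p<1/2$, or if $p=1/2$ and $d=1$, every configuration has an internal mode $\Omega\in(1/2,1)$ for all small $\epsilon$. If $p=1/2$ and $d\geq2$, this is true for $\sigma=T\delta_0$.
\end{theorem}

\subsection{Reduction to a scalar Dirichlet problem}

Let $P$ be the projection that keeps the components $a_n$ with $n\notin U$, and let $Q=1-P$. We regard $x=P\psi$ as a scalar sequence vanishing on $U$, and we denote by $T_D$ the compression of $T$ to such sequences. Then
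\[
PMP=E-T_D-(1+p)h^{-1}V .
\]
The operator $G=-QMP$ maps $x$ to the sequence whose $a$-component on $U$ is $Tx$ and whose $b$-component is $ph^{-1}Vx$. Let $w$ denote multiplication by $w_n=(4d)^{-\rho_n}$.

\begin{lemma}\label{lem-schur}
There is $c_0=c_0(p,d)\in(0,1/4)$ such that the following holds in both $l^2$ and $l^\infty$ for $|hE|\leq c_0$ and small $h$, uniformly in $\sigma$. The inverse $\Gamma=(QMQ)^{-1}$ exists and is analytic in $E$, with $\|\Gamma\|\leq Ch$ and $\|\Gamma G\|\leq C\eta$. The equation $M\psi=f$ is equivalent to
\begin{equation}\label{schur}
S(E)x=Pf+G^T\Gamma Qf,\qquad Q\psi=\Gamma(Qf+Gx),
\end{equation}
where
\[
S(E)=E-T_D-W(E),\qquad W=(1+p)h^{-1}V+G^T\Gamma G .
\]
Moreover, $\|G^T\Gamma G\|\leq C(h+h^{4p-1})$ and
\begin{equation}\label{W-bound}
W=w\widetilde Ww,\qquad\|\widetilde W\|\leq\gamma:=C(h+h^{2p-1}).
\end{equation}
The same holds for the restriction of $M$ to any set of sites, with zero boundary conditions.
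\end{lemma}

\begin{proof}
By \eqref{def-A}, $hQMQ$ differs by $\cO(\eta+c_0)$ from the operator that acts by $A$ on $U$ and by $2$ off $U$. The Neumann series gives $\Gamma$, and block elimination gives \eqref{schur}. By \eqref{bounds}, $V_n/(hw_n^2)\leq Ch^{2p-1}$ off $U$. The values of $Tx$ on $U$ involve only sites with $\rho_n=1$. Therefore
\begin{equation}\label{G-bound}
\|Gw^{-1}\|+\|w^{-1}G^T\|\leq C(1+h^{2p-1}),
\end{equation}
and all the bounds follow. Restriction to a set of sites does not affect these estimates.
\end{proof}

\begin{lemma}\label{lem-hardy}
If $x\in l^2$ vanishes on $U$, then $\|wx\|_{l^2}^2\leq\langle(2d\pm T)x,x\rangle$ for both signs.
\end{lemma}

\begin{proof}
The right side is the sum of $|x_n\pm x_m|^2$ over the edges of $\Z^d$. For each $n\notin U$ choose a neighbor $n'$ with $\rho_{n'}=\rho_n-1$. The edges $\{n,n'\}$ are distinct, and a given site equals $n'$ for at most $2d$ sites $n$. Multiplying $|x_n|^2\leq2|x_n\pm x_{n'}|^2+2|x_{n'}|^2$ by $w_n^2$ and summing, we get
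\[
\|wx\|_{l^2}^2\leq\tfrac18\langle(2d\pm T)x,x\rangle+\tfrac14\|wx\|_{l^2}^2.\qedhere
\]
\end{proof}

\subsection{Absence and existence of internal modes}

\begin{proof}[Proof of Theorem \ref{thm-modes}]
Let $M(E)\psi=0$ with $0\neq\psi\in l^2$ and $|hE|\leq c_0$. By Lemma \ref{lem-schur}, $\|Q\psi\|\leq C\eta\|x\|$. Hence $x\neq0$ and
\begin{equation}\label{energy}
\langle J\psi,\psi\rangle\geq\|x\|^2-\|Q\psi\|^2>0 .
\end{equation}
Since $M(E)=M(0)+EJ$ and $M(0)$ is self-adjoint, $E$ is real.

(a) For $p>1/2$ we have $\gamma\to0$ as $h\to0$. If $\pm E\geq2d$, then \eqref{W-bound} and Lemma \ref{lem-hardy} give
\[
0=\pm\langle S(E)x,x\rangle\geq\langle(2d\mp T)x,x\rangle-\gamma\|wx\|^2\geq(1-\gamma)\|wx\|^2>0,
\]
which is impossible. Proposition \ref{prop-disks} completes the proof.

(b) Put $E_1=2d+1/10$. We first find $x$ with $\langle S(E_1)x,x\rangle<0$ for small $h$. If $p<1/2$, take $x=\delta_n$, where $n\notin U$ has exactly one neighbor in $U$. Such a site is found next to a point of $U$ with the largest first coordinate. Then
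\[
\langle S(E_1)x,x\rangle=E_1-(1+p+o(1))h^{2p-1}<0.
\]
If $p=1/2$, then $W(E_1)$ converges in norm to multiplication by $\frac32|T\sigma|$. For $\sigma=T\delta_0$ we take $x=\delta_0$ and obtain the limit $E_1-3d<0$. For $d=1$ and any $\sigma$ we take $x_n=(2/3)^n$ for $n>\max U$ and $x_n=0$ otherwise. The limit is then $(E_1-13/6)\|x\|^2<0$.

For $E\in[E_1,c_0/h]$ the operator $S(E)$ is self-adjoint and norm continuous. Its essential spectrum lies in $[1/10,\infty)$, because $W$ is compact. Also $S(c_0/h)\geq c_0/h-2d-\gamma>0$. So the bottom of its spectrum vanishes at some intermediate $E$, and there $S(E)$ has a kernel. By \eqref{def-E} and \eqref{energy}, this gives an internal mode in $(1/2,1)$.
\end{proof}

\section{The resolvent operator inside the continuous spectrum}

From now on $d=1$, and in this section $p>1/2$. We write $U=\{n_1<\dots<n_N\}$ and $m_j=n_{j+1}-n_j$.

\begin{definition}
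If $m_j\geq2$, the set $\{n:n_j<n<n_{j+1}\}$ is called a hole. The configuration is simply connected if it has no holes. In that case $\nu=0$, and otherwise
\begin{equation}\label{def-nu}
\nu=\max\{\min(j,N-j):\ m_j\geq2\}.
\end{equation}
A site $n\in U$ is isolated if $n\pm1\notin U$.
\end{definition}

We say that the limits $R^\pm(\Omega)$ \emph{exist} if, for each $f\in l^1_1$, the sequences $R(\Omega\pm i\mu)f$ stay bounded in $l^\infty$ and converge at every site as $\mu\downarrow0$. We set
\[
\Lambda(\epsilon)=\sup_{\Omega\in\Sigma}\|R^\pm(\Omega)\|_{l^1_1\to l^\infty},
\]
with $\Lambda(\epsilon)=\infty$ if one of the limits does not exist. Some of the statements require the condition
\begin{equation}\label{cond}
p\neq1\qquad\text{or}\qquad U\text{ has no isolated sites}.
\end{equation}

\begin{theorem}\label{thm-lap}
Let $p>1/2$. There is $\epsilon_0=\epsilon_0(p)>0$ such that the following holds for every configuration and every $\epsilon\in(0,\epsilon_0)$.

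\emph{(a)} The limits $R^\pm(\Omega)$ exist at every $\Omega\in\Sigma$ that is not an eigenvalue. In particular, they exist at the four end points.

\emph{(b)} Under condition \eqref{cond} there are no embedded eigenvalues.
\end{theorem}

\begin{theorem}\label{thm-size}
Let $p>1/2$ and fix a configuration $\sigma$. The following holds as $\epsilon\to0$.

\emph{(a)} If $\sigma$ is simply connected, then $\Lambda(\epsilon)\leq C_\sigma\epsilon^{-1}$. Otherwise $\epsilon\Lambda(\epsilon)\to\infty$.

\emph{(b)} Under condition \eqref{cond}, $\Lambda(\epsilon)\leq C_\sigma\epsilon^{-1-2\nu}$.

\emph{(c)} Assume \eqref{cond}, and let the maximum in \eqref{def-nu} be attained at an index $j$ such that $m_j$ divides no $m_i$ with $i\neq j$. Then $\Lambda(\epsilon)\geq c_\sigma\epsilon^{-1-2\nu}$.
\end{theorem}

\begin{remark}
The divisibility assumption in \emph{(c)} holds whenever there is exactly one hole. For $U=\{0,2\}$ and $p\geq2$ the exact order is $\epsilon^{-3}$, in agreement with the symbolic and numerical computations in \cite[Section 5]{PS}.
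\end{remark}

The proofs occupy the next three subsections. By \eqref{def-M} and complex conjugation, it suffices to study $M(E)^{-1}$ as $E$ approaches $[-2,2]$ from the upper half-plane.

\subsection{Limiting absorption and outgoing solutions}

For ${\rm Im}\,E\geq0$ write $E=z+z^{-1}$ with $|z|\leq1$ and ${\rm Im}\,z\leq0$. On the band, $E=2\cos\theta$ and $z=e^{-i\theta}$ with $\theta\in[0,\pi]$. The operator $T_D$ is a direct sum over the holes and two half-lines. On a half-line, numbered as $\{1,2,\dots\}$, the kernel of $(E-T_D)^{-1}$ is
\begin{equation}\label{green}
g(n,m)=\frac{z^{|n-m|}-z^{n+m}}{z^{-1}-z},\qquad|g(n,m)|\leq\min(\rho_n,\rho_m).
\end{equation}
It is a polynomial in $z$. On a hole, numbered as $\{1,\dots,m_j-1\}$, the eigenvalues of $T_D$ are $2\cos(\pi k/m_j)$ with $0<k<m_j$. At $E=\pm2$ the kernel on the hole has modulus $n(m_j-m)/m_j$ for $n\leq m$, so it also obeys the bound in \eqref{green}.

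Let $E\in(-2,2)$ and $f\in l^1$. A solution of $M\psi=f$ is called \emph{outgoing} if $\psi_n-(c_\pm z^{\pm n},0)^T\to0$ as $n\to\pm\infty$ for some numbers $c_\pm$. Since $D_n$ is real and symmetric, the flux $\mathcal F_n={\rm Im}(\bar\psi_n\cdot\psi_{n+1})$ satisfies $\mathcal F_{n-1}-\mathcal F_n={\rm Im}(\bar\psi_n\cdot f_n)$. Summation over $n$ gives
\begin{equation}\label{flux}
(|c_+|^2+|c_-|^2)\sin\theta\leq\|f\|_{l^1}\|\psi\|_{l^\infty}.
\end{equation}
Variation of constants in the first component gives
\begin{equation}\label{volterra}
a_n=c_-z^{-n}-\sum_{k<n}s_{n-k}\Bigl[f^{(1)}_k+h^{-1}V_k\bigl((1+p)a_k+pb_k\bigr)\Bigr],\qquad s_k=\frac{\sin k\theta}{\sin\theta},
\end{equation}
where $|s_k|\leq\min(k,1/\sin\theta)$. A similar formula holds from the right.

\begin{proof}[Proof of Theorem \ref{thm-lap}\,\emph{(a)}]
Let $\Pi$ be the projection onto the sites of the holes. For ${\rm Im}\,E\geq0$ and $|E|\leq3$ put $g_0(E)=(E-T_D+i\Pi)^{-1}$, defined by \eqref{green} on the half-lines. Its kernel is continuous in $E$ and bounded by $C_\sigma\min(\rho_n,\rho_m)$. Thus $g_0:l^1_1\to l^\infty$ is uniformly bounded. Since $w_n\rho_n/(1+|m|)\to0$ as $|n|+|m|\to\infty$, the operator $wg_0:l^1_1\to l^\infty$ is compact and norm continuous in $E$. By \eqref{W-bound}, so is $Z(E)=(W+i\Pi)g_0$ on $l^1_1$.

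For $f\in l^1_1$, the right side of the first equation in \eqref{schur} belongs to $l^1_1$ by \eqref{G-bound}. If $1-Z(E)$ is invertible, this equation is solved by
\begin{equation}\label{solution}
x=g_0(1-Z)^{-1}(Pf+G^T\Gamma Qf),
\end{equation}
and $x\in l^2$ if ${\rm Im}\,E>0$. Hence the limit exists at every $E\in[-2,2]$ where $1-Z(E)$ is invertible. For $|E|<2$ the limiting solution is outgoing, by \eqref{green} and because $Q\psi=\Gamma(Qf+Gx)\in l^2$.

Suppose that $1-Z(E)$ is not invertible. Then $y=Zy$ for some nonzero $y\in l^1_1$, and $x=g_0y$ is a nonzero bounded solution of $(E-T_D)x=Wx$. If $E=\pm2$, the operator $E-T_D$ has no bounded null vectors, so $x=gWx$ on each component of $\Z\setminus U$. This yields
\[
\|x\|_{l^\infty}\leq2\gamma\Bigl(\sum_{r\geq1}r4^{-r}\Bigr)\|x\|_{l^\infty},
\]
which is impossible for $\gamma<1$. If $|E|<2$, then $\psi=x+\Gamma Gx$ is an outgoing solution of $M\psi=0$. By \eqref{flux}, $c_\pm=0$. By \eqref{volterra} and \eqref{bounds}, $x$ decays exponentially. So $\psi\in l^2$ is an eigenvector.
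\end{proof}

\subsection{Invariant cones and embedded eigenvalues}

Off $U$, the component $b$ is able to grow by the factor $2/h$ at each step. The key point is that, under condition \eqref{cond}, no block of excited sites can stop this growth once it has begun. Bounded solutions therefore satisfy a one-sided estimate.

\begin{lemma}\label{lem-cone}
Assume \eqref{cond}, and let $h$ be small depending only on $p$. If $E\in[-2,2]$ and $M(E)\psi=f$ with $\psi,f\in l^\infty$, then
\begin{equation}\label{one-sided}
|b_n|\leq Ch\bigl(|\psi_n|+|\psi_{n-1}|+\|f\|_{l^\infty}\bigr),\qquad n\notin U.
\end{equation}
\end{lemma}

\begin{proof}
Taking real and imaginary parts, we may assume that $\psi$ is real. Put $r_n=|\psi_{n-1}|+\|f\|_{l^\infty}$. By \eqref{def-M} and \eqref{def-A}, there is $C_0\geq1$ such that
\begin{equation}\label{step}
|h\psi_{n+1}-A_n\psi_n|\leq C_0h(|\psi_n|+r_n),\qquad n\in\Z.
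\end{equation}
Fix a small $\kappa=\kappa(p)\leq1/C_0$, and call a site $n\notin U$ \emph{expanding} if $h(|\psi_n|+r_n)<\kappa|b_n|$. We claim that if $n$ is expanding and $n'=n+k+1$ is the next site outside $U$, then $n'$ is expanding and $|b_{n'}|\geq2|b_n|$. Since $\psi$ is bounded, the claim shows that no site is expanding, which is \eqref{one-sided}.

At an expanding site, \eqref{step} gives
\[
|b_{n+1}|\geq h^{-1}|b_n|,\qquad|a_{n+1}|\leq C_0\kappa|b_{n+1}|,\qquad r_{n+1}\leq|\psi_{n+1}|.
\]
If $l\in U$ and $r_l\leq|\psi_l|$, then $h\psi_{l+1}=A\psi_l+\cO(h)|\psi_l|$. As $A$ is invertible, $|\psi_{l+1}|\geq2|\psi_l|\geq r_{l+1}$. By induction, $r_{n'}\leq|\psi_{n'}|$ and $|\psi_{n'}|\geq h^{-1}|b_n|$.

Across the $k$ sites of $U$, the slope $y=b/a\in\R\cup\{\infty\}$ is transformed at each step by
\[
\Theta(y)=\frac{p+(p-1)y}{1+p+py},
\]
up to an error $\cO(h)$ in the projective line. The initial slope, at $n+1$, is $\cO(\kappa)$-close to $\infty$. Since $p>1/2$,
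\[
\Theta(\infty)=\frac{p-1}{p},\qquad\Theta^2(\infty)=1-\frac{2p-1}{2p^2}\in(0,1),\qquad
\Theta([0,1])=\Bigl[\frac{2p-1}{2p+1},\frac{p}{p+1}\Bigr]\subset(0,1).
\]
So for small $\kappa$ and $h$, the slope after any number $k\geq2$ of steps lies in a fixed compact subset of $(0,1)$. The slope is also bounded away from zero if $k=0$, or if $k=1$ and $p\neq1$. By \eqref{cond} there are no other cases. Thus $|b_{n'}|\geq c|\psi_{n'}|$ with $c=c(p)$. For $h<c\kappa/2$ we obtain $h(|\psi_{n'}|+r_{n'})<\kappa|b_{n'}|$ and $|b_{n'}|\geq2|b_n|$, as claimed.
\end{proof}

\begin{lemma}\label{lem-observe}
Under the assumptions of Lemma \ref{lem-cone}, let $|E|<2$, $f\in l^1$, and let $\psi$ be outgoing. Put $Y_\pm=|c_\pm|+\|f\|_{l^1}/\sin\theta$. Then
\begin{gather}
\sup_{n<n_1}|\psi_n|\leq CY_-,\qquad\sup_{n>n_N}|\psi_n|\leq CY_+,\label{outer}\\
|\psi_n|\leq C_\sigma\min\bigl(h^{-j}Y_-,\,h^{-(N-j)}Y_+\bigr)\quad\text{for }n_j<n<n_{j+1}.\label{inner}
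\end{gather}
\end{lemma}

\begin{proof}
Let $X=\sup_{n<n_1}|\psi_n|$. By \eqref{bounds}, $\sum_{k<n_1}\rho_kV_k/h\leq C\gamma$. For $n<n_1$, formula \eqref{volterra} gives $|a_n|\leq Y_-+C\gamma X$, and \eqref{one-sided} gives $|b_n|\leq Ch(X+Y_-)$. Hence $X\leq CY_-$.

By \eqref{step} and \eqref{one-sided}, $|\psi_{n+1}|\leq C(|\psi_n|+|\psi_{n-1}|+Y_-)$ for $n\notin U$. For $n\in U$ the same bound holds with $C/h$ in place of $C$. Iterating from the left, we reach the $j$th hole after $j$ sites of $U$. This proves the bounds with $Y_-$. Those with $Y_+$ follow by reflection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lap}\,\emph{(b)}]
The end points are covered by Theorem \ref{thm-modes}. An eigenvector with $|E|<2$ is outgoing with $Y_-=0$. By \eqref{outer} it vanishes for $n<n_1$, and by the recurrence it vanishes everywhere.
\end{proof}

\subsection{Size of the limiting resolvent}

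\begin{proof}[Proof of Theorem \ref{thm-size}]
Recall that $R(\Omega)=\epsilon^{-1}M(E)^{-1}J$ and $h/\epsilon\to1$.

\emph{Upper bounds.} Let $\mathcal I\subset(-2,2)$ be a compact interval whose interior contains the eigenvalues of $T_D$ on all holes. If there are no holes, let $\mathcal I$ be empty. For $E\in[-2,2]\setminus\mathcal I$ we may use \eqref{solution} with $\Pi$ replaced by $0$. Then $\|g_0\|\leq C_\sigma$ and $\|Z\|\leq C_\sigma\gamma<1/2$. So the limit exists and $\|\psi\|_{l^\infty}\leq C_\sigma\|f\|_{l^1_1}$. This proves the first half of (a).

Now assume \eqref{cond} and let $E\in\mathcal I$. By Theorem \ref{thm-lap} and its proof, the limiting solution $\psi$ exists and is outgoing. Lemma \ref{lem-observe} bounds $x=P\psi$, and \eqref{schur} bounds $Q\psi$ in terms of $x$ and $f$. Using \eqref{flux}, we get
\[
\|\psi\|_{l^\infty}\leq C_\sigma h^{-\nu}(Y_++Y_-)\leq C_\sigma h^{-\nu}\bigl(\|f\|_{l^1}^{1/2}\|\psi\|_{l^\infty}^{1/2}+\|f\|_{l^1}\bigr).
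\]
Hence $\|\psi\|_{l^\infty}\leq C_\sigma h^{-2\nu}\|f\|_{l^1}$, which proves (b).

\emph{Lower bounds.} Let $m_j\geq2$ and $E_0=2\cos(\pi/m_j)$. Restrict $M(E)$ to $[n_1,n_N]$. For real $E$ its Schur complement is a real symmetric matrix, continuous in $E$ and within $\gamma$ of $E-T_D$. The number of its negative eigenvalues is different at $E_0-2\gamma$ and at $E_0+2\gamma$. So for some $E$ between these points the restricted operator has a real null vector $\psi$ with $\|\psi\|_{l^2}=1$.

Extend $\psi$ by zero and put $f=M(E)\psi$. The only nonzero values of $f$ are $f_{n_1-1}=-\psi_{n_1}$ and $f_{n_N+1}=-\psi_{n_N}$. Since $Q\psi=\cO(h)$, we have $\|f\|_{l^1_1}\leq C_\sigma h$. If the limit at $E$ exists, it maps $f$ to $\psi$, because $\psi=M(E+i\mu)^{-1}(f+i\mu J\psi)$. Thus $\Lambda(\epsilon)\geq c_\sigma\epsilon^{-2}$, which completes (a).

For (c), choose $j$ as in the statement. Then $E_0$ is not an eigenvalue of $T_D$ on any other hole. For $i\leq j$, restrict $M(E)$ to $[n_1,n_i]$. The inverse of its Schur complement is bounded by $C_\sigma$. The restriction of $\psi$ solves the restricted equation with the source $\psi_{n_i+1}\delta_{n_i}$, which lies in the range of $Q$. Therefore \eqref{schur} gives
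\[
\max_{n\leq n_i}|\psi_n|\leq C_\sigma h|\psi_{n_i+1}|,\qquad1\leq i\leq j.
\]
It follows that $|\psi_{n_1}|\leq C_\sigma h^j$. In the same way $|\psi_{n_N}|\leq C_\sigma h^{N-j}$, and so $\|f\|_{l^1}\leq C_\sigma h^\nu$. Let $\chi$ be the limiting outgoing solution of $M(E)\chi=\psi$. Applying \eqref{outer} and \eqref{flux} to $\chi$, we obtain
\[
1=\langle M\chi,\psi\rangle=\langle\chi,f\rangle\leq C_\sigma h^\nu\bigl(\|\chi\|_{l^\infty}^{1/2}+1\bigr).
\]
Since $\nu\geq1$, this gives $\|\chi\|_{l^\infty}\geq c_\sigma h^{-2\nu}$, whereas $\|\psi\|_{l^1_1}\leq C_\sigma$.
\end{proof}

\section{Case study for two-site solitons of the cubic equation}

We now show that condition \eqref{cond} cannot be removed from Theorem \ref{thm-lap}(b).

\begin{theorem}\label{thm-embedded}
Let $p=1$ and $\sigma=\delta_0\pm\delta_m$. For every sufficiently large odd $m$ there is a coupling $\epsilon_m$ at which $L$ has an embedded eigenvalue $\Omega_m$, with
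\[
\epsilon_m=\frac{\pi+o(1)}{4m},\qquad\Omega_m=1+2\epsilon_m-(4+o(1))\epsilon_m^2\qquad\text{as }m\to\infty.
\]
\end{theorem}

Theorems \ref{thm-modes}, \ref{thm-lap} and \ref{thm-embedded} give the following classification.

\begin{corollary}
Let $d=1$ and $p>0$. The following are equivalent.

\emph{(i)} There is $\epsilon_0>0$ such that, for every configuration and every $\epsilon\in(0,\epsilon_0)$, the operator $L$ has no eigenvalues outside $B_{1/2}(0)$.

\emph{(ii)} $p>1/2$ and $p\neq1$.
\end{corollary}

The configuration in Theorem \ref{thm-embedded} varies with $\epsilon$. The next theorem, proved in Appendix A, shows that this is unavoidable for two-site solitons.

\begin{theorem}\label{thm-fixed}
Let $p=1$ and fix a configuration. For all sufficiently small $\epsilon$, every embedded eigenvalue satisfies $\bigl||\Omega|-1-2\epsilon\bigr|\leq9\epsilon^2$. There are no embedded eigenvalues for small $\epsilon$ if $N=2$, or if no isolated site of $U$ is at distance two from another site of $U$.
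\end{theorem}

For $p=1$ the equation $M\psi=0$ reads
\begin{equation}\label{cubic}
\begin{aligned}
a_{n+1}&=Ea_n-h^{-1}V_n(2a_n+b_n)-a_{n-1},\\
b_{n+1}&=(2h^{-1}-E)b_n-h^{-1}V_n(a_n+2b_n)-b_{n-1}.
\end{aligned}
\end{equation}
By \eqref{stat} and \eqref{bounds},
\begin{equation}\label{V-cubic}
V_n=h^2(T\sigma)_n^2+\cO(h^3)\quad(n\notin U),\qquad V_n=1-h^2\sigma_n(T^2\sigma)_n+\cO(h^3)\quad(n\text{ isolated}).
\end{equation}

\begin{lemma}\label{lem-jost}
For $E\in(-2,2)$ and small $h$, the solutions of \eqref{cubic} that tend to zero at $-\infty$ are the multiples of one real solution with $b_{n_1}=1$. This solution is square summable at $-\infty$, is continuous in $(h,E)$ at every site, and satisfies
\[
\psi_{n_1-1}=\cO(h),\qquad a_{n_1}+hb_{n_1-1}=\cO(h^3).
\]
\end{lemma}

\begin{proof}
Let $n_1=0$. Such a solution satisfies \eqref{volterra} with $c_-=0$ and $f=0$, together with
\[
(2-hE)b_n=h(b_{n+1}+b_{n-1})+V_n(a_n+2b_n),\qquad n<0.
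\]
For a given $b_0$, this is a linear fixed point problem for $\{\psi_n\}_{n<0}$. Its operator has norm $\cO(h)$ in both $l^2$ and $l^\infty$, and its source is $\cO(h)b_0$. This gives existence, uniqueness, continuity, and $\sup_{n<0}|\psi_n|=\cO(h)$ for $b_0=1$. Then \eqref{volterra} gives $a_{-1}=\cO(h^4)$ and $a_0=-h^{-1}V_{-1}b_{-1}+\cO(h^4)$. It remains to use \eqref{V-cubic}.
\end{proof}

\begin{lemma}\label{lem-mirror}
Let $n$ be an isolated site with $n-2\notin U$. Put $t=1+\sigma_n\sigma_{n+2}$, and let $E=\alpha h$ with $|\alpha|\leq9$. Suppose that a solution of \eqref{cubic} satisfies $b_n=1$, $\psi_{n-1}=\cO(h)$ and $a_n+hb_{n-1}=-h^2\Xi$ with $\Xi=\cO(1)$. Then
\begin{align*}
a_{n+1}&=-h^{-1}+\cO(h),&b_{n+1}&=h(2+2t+\Xi-\alpha)+\cO(h^2),\\
a_{n+2}&=2t^2-\alpha+\cO(h),&b_{n+2}&=2(2+2t+\Xi-\alpha)+t^2-1+\cO(h),
\end{align*}
with constants depending only on those in the hypotheses.
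\end{lemma}

\begin{proof}
By \eqref{V-cubic}, $V_n=1-(1+t)h^2+\cO(h^3)$ and $V_{n+1}=t^2h^2+\cO(h^3)$. Also $a_n=\cO(h^2)$. The two lines follow from \eqref{cubic} at $n$ and at $n+1$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-embedded}]
Write $m=2q+1$ and fix $\zeta\in(0,1)$. On the rectangle $|\tau|\leq\zeta$, $|\alpha-4|\leq\zeta$ define
\begin{equation}\label{param}
\theta=\frac{q\pi+\tau}{m},\qquad E=2\cos\theta=2\sin\frac{\pi-2\tau}{2m},\qquad h=\frac E\alpha .
\end{equation}
Then $h$ is comparable to $1/m$, and $\theta\to\pi/2$ as $m\to\infty$. Let $\psi$ be the solution of Lemma \ref{lem-jost}, and put
\[
\Phi(\tau,\alpha)=\psi_{q+1}+(-1)^q\psi_q\in\R^2 .
\]
Uniqueness in Proposition \ref{prop-soliton} gives $V_{m-n}=V_n$, so $\psi_n+(-1)^q\psi_{m-n}$ also solves \eqref{cubic}. If $\Phi=0$, this solution vanishes at $q$ and $q+1$, and hence everywhere. In that case $\psi\in l^2$ is an eigenvector. We show that $\Phi$ has a zero when $m$ is large.

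By \eqref{cubic} and \eqref{bounds}, $|\psi_k|\leq(C/h)^k$ and $V_k\leq(Ch)^{2k}$ for $1\leq k\leq q$. So the terms with $k\neq0$ in \eqref{volterra} have a bounded sum, and
\begin{equation}\label{wave}
a_n=-\frac{\sin n\theta}{h\sin\theta}+\cO(1),\qquad1\leq n\leq q+1,
\end{equation}
uniformly in $m$. Up to a sign that depends only on $q$, the quantity $\sin(q+1)\theta+(-1)^q\sin q\theta$ equals $2\sin(\tau/2)\cos(\theta/2)$ for even $q$ and $2\sin(\tau/2)\sin(\theta/2)$ for odd $q$. Hence the first component of $\Phi$ has constant and opposite signs on the sides $\tau=\pm\zeta$.

Lemma \ref{lem-mirror} with $t=1$ and $\Xi=\cO(h)$ gives $b_1=\cO(h)$ and $b_2=2(4-\alpha)+\cO(h)$. For $2\leq n\leq q$ we have $V_n=\cO(h^4)$, so \eqref{cubic} and \eqref{wave} give
\[
b_{n+1}=\bigl(2h^{-1}+\cO(1)\bigr)b_n-b_{n-1}+\cO(h^2).
\]
On the sides $\alpha=4\pm\zeta$, induction shows that $b_{n+1}/b_n\geq h^{-1}$ for $2\leq n\leq q$. So on these sides the second component of $\Phi$ has the sign of $4-\alpha$.

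The Poincar\'e--Miranda theorem \cite{Ku} states that a continuous map from a rectangle to $\R^2$ with these sign properties has a zero. Since $\zeta$ is arbitrary, the zeros can be chosen so that $(\tau,\alpha)\to(0,4)$ as $m\to\infty$. The asymptotic formulas follow from \eqref{param} and \eqref{def-E}.
\end{proof}

\appendix

\section{Perturbative arguments for a fixed cubic soliton}

Here we prove Theorem \ref{thm-fixed}. Fix $\sigma$, and suppose that \eqref{cubic} has nonzero solutions $\psi\in l^2$ along a sequence $h\to0$, with $E=E(h)\in(-2,2)$. We pass to subsequences freely and write $E_0=\lim E$. In this appendix, constants may depend on $\sigma$.

\medskip
\textbf{Step 1: possible values of $E$.} We claim that one of two cases occurs:
\begin{itemize}
\item[(I)] $E_0$ is a nonzero eigenvalue of $T_D$ on a hole;
\item[(II)] $E/h\to\alpha\in[0,2]\cup\{8\}$.
\end{itemize}
Normalize $\psi$ by $\|x\|_{l^\infty}=1$. Then $Q\psi=\cO(h)$ by Lemma \ref{lem-schur}, and $x=\cO(h)$ on both half-lines by \eqref{volterra}. So $\max_I|x|=1$ for some hole $I$. On $U$ the second equation in \eqref{cubic} gives $a_n=\cO(h^2)$. The first equation and \eqref{V-cubic} now give
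\begin{equation}\label{hole}
(E-T_D)x=2h(T\sigma)^2x+\cO(h^2)\quad\text{on }I.
\end{equation}
Hence $x|_I$ tends to an eigenvector of $T_D$ with eigenvalue $E_0$. If $E_0=0$, then $|I|=2k-1$ and the eigenvector is a multiple of $v=(1,0,-1,0,\dots,\pm1)$. Pairing \eqref{hole} with $v$, we find
\[
\frac Eh\to\frac2k\sum_{n\in I}(T\sigma)_n^2v_n^2 .
\]
The limit is $4/k$ if $k\geq2$, and it is $0$ or $8$ if $k=1$. This proves the claim.

It remains to exclude (I) for all configurations, and (II) for those listed in the theorem.

\medskip
\textbf{Step 2: propagation from the left.} Call a site $n$ \emph{regular} if $b_n\neq0$, $|\psi_{n-1}|=\cO(h)|b_n|$, and $\xi_n=\lim a_n/b_n$ exists and is finite. By Lemma \ref{lem-jost}, $n_1$ is regular with $\xi_{n_1}=0$. At a regular site $n$, \eqref{cubic} gives the following rules.
\begin{itemize}
\item[(R1)] If $n\notin U$, then $n+1$ is regular and $\xi_{n+1}=0$. Moreover, $hb_{n+1}/b_n\to2$ and $a_{n+1}/(hb_{n+1})\to E_0\xi_n/2$.
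\item[(R2)] If $n\in U$ and $\xi_n\neq0$, then $n+1$ is regular and $\xi_{n+1}=2+1/\xi_n$.
\item[(R3)] If $n,n+1\in U$ and $\xi_n=0$, then $n+2$ is regular and $\xi_{n+2}=2$.
\end{itemize}
In the remaining case $n\in U$, $n+1\notin U$ and $\xi_n=0$, and we call $n$ a \emph{mirror}.

We start at $n_1$ and move to the right by these rules. We will show that each mirror $n$ that we meet is isolated and that $n+3$ is regular, so that we can go on from $n+3$. We then arrive at a regular site to the right of $U$. This site is expanding in the sense of the proof of Lemma \ref{lem-cone}, and only the case $k=0$ of that proof occurs afterwards. Hence $\psi$ is unbounded, a contradiction.

\medskip
\textbf{Step 3: case (I).} The number $E_0$ is a nonzero eigenvalue of a symmetric integer matrix. Its algebraic conjugates are real, and their product is a nonzero integer. So there is a field embedding $\iota:\Q(E_0)\to\R$ with $|\iota(E_0)|\geq1$. We prove by induction that at each visited site:
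\begin{itemize}
\item if $n-1\in U$, then $\xi_n\in\Q(E_0)$ and $\iota(\xi_n)\geq2$;
\item if $n-1\notin U$, then $a_n/(hb_n)\to E_0(\lambda_n-1)$ with $\lambda_n\in\Q(E_0)$ and $\iota(\lambda_n)\geq1$.
\end{itemize}
This holds at $n_1$ with $\lambda_{n_1}=1$. It is preserved by (R2) and (R3), and by (R1) with $\lambda_{n+1}=1+\xi_n/2$. By the induction hypothesis, a mirror $n$ is isolated and $\lambda=\lambda_n\neq0$. Normalizing $b_n=1$, we obtain from \eqref{cubic} and \eqref{V-cubic}
\[
ha_{n+1}\to-1,\qquad b_{n+1}\to-E_0\lambda,\qquad h\psi_{n+2}\to-E_0(1,2\lambda)^T .
\]
If $n+2\in U$, then $h^2\psi_{n+3}\to E_0(2+2\lambda,1)^T$. So $n+3$ is regular with $\xi_{n+3}=2+2\lambda$. If $n+2\notin U$, then $ha_{n+3}\to1-E_0^2$ and $h^2b_{n+3}\to-4E_0\lambda$. So $n+3$ is regular with
\[
\lambda_{n+3}=1+\frac{E_0^2-1}{4E_0^2\lambda}.
\]
In both cases the induction continues. Thus (I) is impossible. Since $\Omega-1-2\epsilon=-\epsilon E$ and $h<\epsilon$, the first assertion of the theorem follows.

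\medskip
\textbf{Step 4: case (II).} Assume that no isolated site is at distance two from another site of $U$. Suppose that $n$ is an isolated mirror and that the limit $\Xi_n=-\lim(a_n+hb_{n-1})/(h^2b_n)$ exists and is finite. Put $\beta_n=4+\Xi_n-\alpha$ and normalize $b_n=1$. Lemma \ref{lem-mirror} with $t=1$ and one more step of \eqref{cubic} give
\begin{equation}\label{after-mirror}
\psi_{n+2}\to(2-\alpha,\,2\beta_n)^T,\qquad h\psi_{n+3}\to(1,\,4\beta_n)^T .
\end{equation}
If $\beta_n\neq0$, then $n+3$ is regular with $\xi_{n+3}=1/(4\beta_n)$. Define
\[
X=(0,\infty)\quad\text{if }\alpha\leq2,\qquad X=(-\infty,-10]\cup[-\tfrac1{12},0)\cup[1,3]\quad\text{if }\alpha=8 .
\]
The set $X$ contains $2$, does not contain $0$, and is invariant under $\xi\mapsto2+1/\xi$. We prove by induction that:
\begin{itemize}
\item $\xi_n\in X$ at each visited site other than $n_1$ and those reached by (R1);
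\item at each mirror $\Xi_n$ exists, with $\beta_n\geq2$ if $\alpha\leq2$ and $\beta_n\leq-3$ if $\alpha=8$.
\end{itemize}
The first property is preserved by (R2) and (R3). It is preserved across a mirror by \eqref{after-mirror} and the second property.

If $n_1$ is a mirror, then $\Xi_{n_1}=0$ by Lemma \ref{lem-jost}. Any other mirror $n$ is reached by (R1). It is therefore isolated, and $n-2\notin U$ by assumption. The first equation in \eqref{cubic} at $n-1$ gives
\[
\Xi_n=\lim\frac{a_{n-2}}{2hb_{n-1}}+\frac{2-\alpha}{2}\,\xi_{n-1}.
\]
The site $n-1$ is reached either by (R1) or from a mirror at $n-4$. Accordingly,
\[
\Xi_n=\frac{\xi_{n-2}}4\qquad\text{or}\qquad\Xi_n=\frac{2-\alpha}{4\beta_{n-4}},
\]
where $\xi_{n-2}\in X\cup\{0\}$. In all cases $\Xi_n\geq0$ if $\alpha\leq2$, and $\Xi_n\leq3/4$ if $\alpha=8$. This proves the second property and excludes (II).

\medskip
\textbf{Step 5: the set $U=\{0,2\}$.} Up to translation, this is the only two-site set not covered by Step 4. Normalize $b_0=1$. By Lemma \ref{lem-jost} and symmetry, $\psi_{2-n}=\pm\psi_n$. In case (II), Lemma \ref{lem-mirror} gives $a_1\neq0$, so the sign is plus and $b_2-2a_2=b_0-2a_0\to1$. The same lemma, with $t\in\{0,2\}$ and $\Xi=\cO(h)$, gives
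\[
b_2-2a_2\to3+4t-3t^2\in\{3,-1\}.
\]
This contradiction completes the proof of Theorem \ref{thm-fixed}. \qed

\begin{thebibliography}{9}

\bibitem{B} D. Bambusi, Asymptotic stability of breathers in some Hamiltonian networks of weakly coupled oscillators, Comm. Math. Phys. \textbf{324} (2013), 515--547; arXiv:1209.1012.

\bibitem{FMFF} S. Flach, A.E. Miroshnichenko, V. Fleurov and M.V. Fistul, Fano resonances with discrete breathers, Phys. Rev. Lett. \textbf{90} (2003), 084101; arXiv:cond-mat/0211313.

\bibitem{Hsu} C.W. Hsu, B. Zhen, A.D. Stone, J.D. Joannopoulos and M. Solja\v{c}i\'c, Bound states in the continuum, Nat. Rev. Mater. \textbf{1} (2016), 16048.

\bibitem{KK} S.W. Kim and S. Kim, The structure of eigenmodes and phonon scattering by discrete breathers in the discrete nonlinear Schr\"odinger chain, Physica D \textbf{141} (2000), 91--103.

\bibitem{Ku} W. Kulpa, The Poincar\'e--Miranda theorem, Amer. Math. Monthly \textbf{104} (1997), 545--550.

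\bibitem{MA} R.S. MacKay and S. Aubry, Proof of existence of breathers for time-reversible or Hamiltonian networks of weakly coupled oscillators, Nonlinearity \textbf{7} (1994), 1623--1643.

\bibitem{MY} M. Maeda and M. Yoneda, Asymptotic stability of soliton for discrete nonlinear Schr\"odinger equation on one-dimensional lattice, arXiv:2112.00998.

\bibitem{PKF} D.E. Pelinovsky, P.G. Kevrekidis and D.J. Frantzeskakis, Stability of discrete solitons in nonlinear Schr\"odinger lattices, Physica D \textbf{212} (2005), 1--19.

\bibitem{PS} D. Pelinovsky and A. Sakovich, Internal modes of discrete solitons near the anti-continuum limit of the dNLS equation, Physica D \textbf{240} (2011), 265--281; arXiv:1005.5087.

\end{thebibliography}

\end{document}
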